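\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\Sch{\mathcal{S}}
\def\QQ{\mathcal{Q}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\def\tP{\widetilde{\Pi}}
\def\tK{\widetilde{K}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Powers of non self-adjoint transfer matrices:\\ a sharp semi-classical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that high powers of the transfer operator of a chain with complex-valued action are approximated in operator norm by the semigroups of model operators attached to the saddle points. Neither approximate normality nor analyticity is assumed. The real part of the potential need only be non-negative and bounded away from zero at infinity; there may be several saddles, possibly degenerate, and the contour may be curved. For non-degenerate saddles and coupling $W^2$ the error is $O(W^{-1/2})$, which is optimal.

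We deduce complete eigenvalue expansions, the optimal exponent in the estimates of Disertori and Sodin, and an asymptotic formula for correlations which is uniform in the distance.
\end{abstract}

\section{Introduction}

The correlations of a chain of real spins with action
\begin{equation}\label{eq:action}
\sum_j V(\phi_j)+W^2\sum_j(\phi_j-\phi_{j+1})^2
\end{equation}
can be expressed through the powers of one integral operator, the transfer operator. For real $V$ this operator is self-adjoint. If the minima of $V$ are non-degenerate and $W$ is large, its top eigenvalues are close to those of harmonic oscillators placed at the minima, and the spectral theorem turns this into information about the powers; see the book of Helffer \cite{H}.

For complex $V$ one first moves the contour of integration to the saddle points. A rotation $\phi\gets\zeta\phi$, $|\zeta|=1$, $|\arg\zeta|<\pi/4$, leads to the kernel
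\begin{equation}\label{eq:DS}
K(x,y)=\frac{W\zeta}{\sqrt\pi}\exp\Big\{-W^2\zeta^2(x-y)^2-\frac{U(x)+U(y)}2\Big\}~,
\end{equation}
where $U(x)=V(\zeta x)$ and the prefactor is a convenient normalisation. Now the eigenvalues are unstable, and they do not by themselves control $K^n$.

\vspace{2mm}\noindent
Disertori and Sodin \cite{DS} analysed (\ref{eq:DS}) under three hypotheses. The first is
\begin{equation}\label{eq:DS1}
U\text{ is smooth},\quad U(0)=U'(0)=0~,\quad \Re U(x)\ge c\min(1,x^2)~.
\end{equation}
The second,
\begin{equation}\label{eq:DS2}
\zeta^2U''(0)>0~,
\end{equation}
makes $K$ approximately normal. The third is analyticity of $U$ in a strip, with a bound on $U'$. They found the top eigenvalue and bounded the norm of $K$ on the complementary invariant subspace, both with error $O(W^{-1-\delta})$ for a small $\delta>0$. They deduced an upper bound on the correlations for $V(x)=a\log(1+bx^2)$, $a>0$, $\Re b>0$.

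M.~and T.~Shcherbina \cite{SS1,SS2} introduced a method which needs no normality, and applied it to operators arising from random band matrices. Their scalar operator \cite[Section 3.1]{SS1} has two saddles, at both of which $\Re U''>0$; they locate its two top eigenvalues up to $O(W^{-3/2})$ and prove a gap of order $W^{-1}$. Disertori, Lohmann and Sodin \cite{DLS} treated the operator for the density of states using supersymmetry, a WKB construction to all orders, and a further deformation of the contour.

More is known for differential and pseudodifferential operators, such as $-h^2\Delta+U$. For non-degenerate critical points we refer to Hitrik and Pravda-Starov \cite{HP1,HP2}, Henry \cite{He}, Bellis and Hitrik \cite{BH}, and Malkov \cite{Ma}. For purely imaginary $U$ on a bounded domain, Arnaiz, Bony and Michel \cite{ABM} recently found the leftmost eigenvalues to leading order, without a rate, also for degenerate critical points. Our condition A2) below is the analogue of theirs, and the scaling is the same. Norm estimates for product formul{\ae} with holomorphic semigroups can be found in \cite{CZ}.

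\vspace{2mm}\noindent
Here we approximate the powers $K^n$ themselves, in operator norm, and derive the spectral information afterwards. For non-degenerate saddles the hypotheses are those of the stationary phase method with complex phase: $\Re U\ge0$, the Hessian $U''$ is invertible at each saddle, and there is no contribution from infinity. The error is then $O(W^{-1/2})$, uniformly in $n\ge\tau W$, and this order cannot be improved. The real part of $U''$ may vanish, and $\Re U$ may even vanish on an open set, in which case localisation is entirely due to cancellations. The same proof covers vector-valued spins, curved contours and degenerate saddles. It does not cover the manifolds of saddles or the matrix-valued kernels which also appear in \cite{SS1,SS2}.

The argument has three parts. By comparing an approximate eigenfunction of $K$ with its translates, we show that it is concentrated near the saddles. By a Fourier series in $n$, we deduce that every trajectory $K^nf$ is concentrated there at some time; this gives the approximation with a poor power of $W$. Finally, the error is essentially squared when $n$ is doubled, and this upgrades the poor power to the optimal one.

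Section~\ref{s:results} contains the Main Theorem and its spectral consequences. Among them is the Main Proposition of \cite{DS} with the best possible exponent $\delta=1/2$. Section~\ref{s:prelim} is preparatory, and the Main Theorem is proved in Section~\ref{s:proof}. In Section~\ref{s:applic} we compute the correlations of (\ref{eq:action}). For the model of \cite{DS} we obtain an asymptotic equality in place of an upper bound, for every $b\in\C\setminus(-\infty,0]$.

\section{Main result}\label{s:results}

\subsection{Statement of the approximation theorem}

We consider the operator
\begin{equation}\label{eq:K}
K=e^{-U/2}\,e^{-L/W^2}\,e^{-U/2}~,\qquad L=-\nabla\cdot A(x)\nabla+q(x)~,
\end{equation}
on $L_2(\R^d)$. Here $A(x)$ is a complex symmetric matrix with $\Re A(x)\ge c>0$, and $A$ and $q$ are smooth and bounded together with all their derivatives. The kernel (\ref{eq:DS}) corresponds to $d=1$, $A=1/(4\zeta^2)$, $q=0$. Variable coefficients arise from curved contours (Section~\ref{s:applic}).

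A {\em saddle} is a point $s\in\R^d$ at which $\Re U(s)=0$ and $\nabla U(s)=0$. We assume:
\begin{enumerate}[{A}1)]
\item $U:\R^d\to\C$ is smooth, $\Re U\ge0$, and $\liminf_{|x|\to\infty}\Re U(x)>0$;
\item the set $S$ of saddles is not empty, and for each $s\in S$
\[ U(s+x)=U(s)+P_s(x)+O(|x|^{m_s+1})~,\]
where $P_s$ is a homogeneous polynomial of degree $m_s\ge2$ such that $\nabla P_s\ne0$ on $\R^d\setminus\{0\}$.
\end{enumerate}
For $d=1$, the condition at $s$ only says that the Taylor series of $U$ is not constant. For $m_s=2$ it is equivalent to $\det U''(s)\ne0$: since $\Re U''(s)\ge0$, a null vector of $U''(s)$ is annihilated by both $\Re U''(s)$ and $\Im U''(s)$. Each saddle is an isolated critical point, so $S$ is finite. Also, $\Re P_s\ge0$.

Let $m=\max m_s$ and $S_*=\{s\in S: m_s=m\}$. The scales of length and energy are
\[ \ell=W^{-2/(m+2)}~,\qquad \eps=\ell^m=(W\ell)^{-2}~.\]
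For non-degenerate saddles, $\ell=W^{-1/2}$ and $\eps=W^{-1}$. For $s\in S_*$ set
\[ H_s=-\nabla\cdot A(s)\nabla+P_s(y)~,\qquad \omega_s=e^{-U(s)}~,\]
where $H_s$ is defined as the closure from the Schwartz space; it is maximal accretive by Lemma~\ref{l:model}. On $\HH=\bigoplus_{s\in S_*}L_2(\R^d)$ define
\[ H=\bigoplus H_s~,\qquad \Omega=\bigoplus\omega_s~,\qquad G=\Omega e^{-\eps H}~,\]
and let $\Sch\subset\HH$ be the Schwartz space. Fix $r>0$ such that the balls of radius $r$ about the saddles are disjoint, and define $J:\HH\to L_2(\R^d)$ by
\[ (Jf)(x)=\sum_{s\in S_*}\mathbf 1_{|x-s|<r}\;\ell^{-d/2}f_s\Big(\frac{x-s}\ell\Big)~.\]
Then $J$ is a partial isometry, and $J^*J$ is multiplication by $\mathbf 1_{|y|<r/\ell}$.

Throughout, $W$ is sufficiently large, constants do not depend on $W$ or $n$, and the $O$-notation for vectors and operators refers to the norm.

\begin{main}
Assume A1)--A2). For $t>0$ the operator $e^{-tH}$ maps $\HH$ continuously into $\Sch$, and $\|e^{-tH}\|<1$. For every $\tau>0$ there exist $C$ and $W_0$ such that
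\begin{equation}\label{eq:main}
\big\|K^n-JG^nJ^*\big\|\le C\,W^{-2/(m+2)}\qquad\text{for all }W\ge W_0~,\ n\ge\tau/\eps~.
\end{equation}
\end{main}

For $m=2$ the rate is optimal; see Remark~\ref{r:sharp}. Two simple potentials covered by the theorem, but not by (\ref{eq:DS1}), are $ix^2+x^4$ and $ix^3+x^4$. For the second one the relevant powers are $n\sim W^{6/5}$.

\subsection{The spectral corollary}

By the Main Theorem, $e^{-tH}$ is compact for $t>0$. Hence (see \cite{EN}) the spectrum of $H$ consists of eigenvalues of finite algebraic multiplicity, finitely many in each half-plane $\Re E<\Lambda$, and their exponentials $e^{-tE}$ form the non-zero spectrum of $e^{-tH}$. The generalised eigenvectors lie in $\Sch$. We call an eigenvalue $E$ of $H_s$ {\em simple} if it is algebraically simple for the direct sum of all the $H_{s'}$ with $\omega_{s'}=\omega_s$.

\begin{cor}\label{c:spec}
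Let $\Lambda>0$ differ from the real parts of the eigenvalues of $H$, and let $\tP$ be the spectral projection of $H$ for $\{\Re E<\Lambda\}$. Then $K$ has no spectrum on the circle $|z|=e^{-\Lambda\eps}$, and the following holds.
\begin{enumerate}
\item The spectral projection $\Pi$ of $K$ for the exterior of the circle has the same rank as $\tP$, and
\[ \Pi=J\tP J^*+O(\ell)~,\qquad \|K^n(1-\Pi)\|\le Ce^{-\Lambda n\eps}\quad(n\ge0)~.\]
\item The eigenvalues of $K$ outside the circle are, with algebraic multiplicity,
\[ \omega_s\exp\big\{-\eps(E+O(\ell^{1/p}))\big\}~,\qquad s\in S_*~,\ E\in\operatorname{spec}H_s~,\ \Re E<\Lambda~,\]
where $p$ is the size of the largest Jordan block of $H$ on $\Ran\tP$.
\item Let $E$ be a simple eigenvalue of $H_s$ with eigenfunction $\psi$, and let $\lambda$ be the corresponding eigenvalue of $K$. There exist $e_j\in\C$ and Schwartz functions $\psi^{(j)}$, with $e_0=E$ and $\psi^{(0)}=\psi$, such that for every $k\ge1$
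\[ \lambda=\omega_s\Big(1-\eps\sum_{j<k}e_j\ell^j\Big)+O(\eps\ell^k)~,\qquad u=J\sum_{j<k}\ell^j\psi^{(j)}+O(\ell^k)~,\]
where $u$ is a suitably normalised eigenfunction. If $m$ is even, then $e_j=0$ for odd $j$, and the parity of $\psi^{(j)}$ is $(-1)^j$ times that of $\psi$.
\end{enumerate}
\end{cor}

The proof uses, besides the Main Theorem, some estimates from Sections~\ref{sub:model} and~\ref{s:proof}, which do not depend on the corollary.

\begin{proof}
Let $N=\lceil1/\eps\rceil$. Since $|\omega_s|=1$, $N\eps\to1$, and $e^{-tH}$ is norm continuous for $t>0$, the resolvent of $G^N$ is uniformly bounded on the circle $\mathcal C=\{|z|=e^{-\Lambda N\eps}\}$. We have $G^NJ^*J=G^N+O(\ell)$ by (\ref{eq:three}), and
\[ (z-JG^NJ^*)^{-1}=z^{-1}\big(1+J(z-G^NJ^*J)^{-1}G^NJ^*\big)~.\]
Together with (\ref{eq:main}), this shows that $z-K^N$ is invertible on $\mathcal C$ and
\[ (z-K^N)^{-1}=z^{-1}(1-JJ^*)+J(z-G^N)^{-1}J^*+O(\ell)~.\]
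Integration over $\mathcal C$ gives $\Pi=J\tP J^*+O(\ell)$. Integration against $z^j$ gives the bound on $K^n(1-\Pi)$ for $n=jN$. It extends to all $n$ because $\|K^n\|\le C$ for $n\le N$.

The map $\Theta=\Pi J:\Ran\tP\to\Ran\Pi$ equals $J+O(\ell)$, so it is almost isometric. The map $\tP J^*$ is injective on $\Ran\Pi$, since there $u=J\tP J^*u+O(\ell)\|u\|$. Thus the ranks coincide, and $\Theta^{-1}$ is uniformly bounded.

By (\ref{eq:onestep}), $K\Theta=\Pi KJ=\Theta G+O(\eps\ell)$. Hence
\begin{equation}\label{eq:matrix}
\Theta^{-1}K\Theta=G+O(\eps\ell)\quad\text{on }\Ran\tP~.
\end{equation}
On this fixed finite-dimensional space, $G$ is a direct sum of blocks of the form $\omega_se^{-\eps E}(1+X)$ with $X^p=0$, $X=O(\eps)$. At distance at least $\eps\rho$ from its spectrum, $0<\rho\le1$, its resolvent is therefore $O(\eps^{-1}\rho^{-p})$. Switching on the error term in (\ref{eq:matrix}) continuously, we obtain item~2.

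For item 3, let $\tP_E$ be the rank one spectral projection of $H_s$, and let $H^{(i)}$ be the operators of Lemma~\ref{l:exp}. Solve recursively
\begin{equation}\label{eq:rec}
(H_s-E)\psi^{(j)}=\sum_{i=1}^j(e_i-H^{(i)})\psi^{(j-i)}~,\qquad \tP_E\psi^{(j)}=0\qquad(j\ge1)~,
\end{equation}
choosing $e_j$ so that $\tP_E$ annihilates the right-hand side. The solutions are Schwartz functions. Indeed, $(H_s-E)\varphi=g$ implies
\[ \varphi=e^{E-H_s}\varphi+\int_0^1e^{t(E-H_s)}g\,dt~,\]
and we apply the Main Theorem to the first term and Lemma~\ref{l:model} to the second. For even $m$ the operator $H_s$ commutes with reflection, and the parity statements follow by induction.

The truncated series $\lambda^{[k]}$, $u^{[k]}$ satisfy $(K-\lambda^{[k]})u^{[k]}=O(\eps\ell^k)$ by Lemma~\ref{l:exp}. On a circle of radius $c\eps$ about $\omega_se^{-\eps E}$, with $c$ small, we have $(z-K)^{-1}=O(1/\eps)$. This follows from (\ref{eq:matrix}) on $\Ran\Pi$, and from item~1 and the Neumann series on $\Ran(1-\Pi)$. On this circle, therefore,
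\[ (z-K)^{-1}u^{[k]}=(z-\lambda^{[k]})^{-1}\big(u^{[k]}+O(\ell^k)\big)~.\]
So the spectral projection $\Pi_\lambda$ is uniformly bounded, and $u=\Pi_\lambda u^{[k]}=u^{[k]}+O(\ell^k)$. Finally, $(\lambda-\lambda^{[k]})u=\Pi_\lambda(K-\lambda^{[k]})u^{[k]}=O(\eps\ell^k)$.
\end{proof}

\subsection{One non-degenerate saddle}

We return to the kernel (\ref{eq:DS}). Let $\nu=\sqrt{U''(0)/(8\zeta^2)}$, with $\Re\nu>0$. No analyticity is assumed in the next statement, which is proved in Section~\ref{sub:harm}.

\begin{cor}\label{c:DS}
Let $K$ be given by (\ref{eq:DS}).
\begin{enumerate}
\item Assume A1), and that $0$ is the only saddle, with $U(0)=0$, $U''(0)\ne0$. The top of the spectrum of $K$, ordered by absolute value, consists of simple eigenvalues
\[ \lambda_j=1-(2j+1)\nu W^{-1}+O(W^{-2})\qquad(j\ge0\text{ fixed})~,\]
each with a complete expansion in powers of $W^{-1}$. If $u_0$ is the top eigenfunction, then for all $n\ge0$
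\[ |\lambda_1|^n\le\big\|K^n|_{\bar u_0^\perp}\big\|\le C|\lambda_1|^n~.\]
\item Assume (\ref{eq:DS1}) and (\ref{eq:DS2}). Set
\[ \alpha=W\sqrt{\zeta^2U''(0)/2}~,\quad g_\alpha(x)=(2\alpha/\pi)^{1/4}e^{-\alpha x^2}~,\quad \mu=\Big(1+\frac{\alpha}{W^2\zeta^2}\Big)^{-1/2}.\]
The blocks of $\hat K=\mu^{-1}K$ with respect to $\C g_\alpha\oplus g_\alpha^\perp$ satisfy
\begin{align*}
\hat K_{00}&=1+O(W^{-2})~,\\
\|\hat K_{01}\|=\|\hat K_{10}\|&=c_1|U'''(0)|\,W^{-3/2}+O(W^{-2})~,\\
\|\hat K_{11}\|&=1-\sqrt{\frac{|U''(0)|}2}\,\frac{\Re\zeta^2}W+O(W^{-2})~,
\end{align*}
where $c_1>0$ depends only on $|U''(0)|$.
\end{enumerate}
\end{cor}

Here $\hat K$ is the normalised operator of \cite{DS}. Thus their Main Proposition holds with $\delta=1/2$, and fails for every $\delta>1/2$ if $U'''(0)\ne0$.

\section{Preliminaries: kinetic term and model operators}\label{s:prelim}

Denote $h=W^{-1}=\ell\sqrt\eps$, $M=e^{-U/2}$ and $T=e^{-h^2L}$, so that $K=MTM$.

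\subsection{The kinetic term}

We measure smoothness on the scale $h$ by the norm
\[ [u]=\inf_{v\in H^1}\big\{\|u-v\|+h\|v\|_{H^1}\big\}\le\|u\|~.\]
It is invariant under translations and complex conjugation. Let $\chi$ be a bounded Lipschitz function, let $a\in\R^d$, and let $\Phi:\C^2\to\C$ be Lipschitz with $\Phi(0)=0$. By taking a near-optimal $v$, which satisfies $\|v\|\le3\|u\|$, one sees that
\begin{align}
[\chi u]&\le C\|\chi\|_\infty[u]+Ch\|\nabla\chi\|_\infty\|u\|~,\label{eq:mult}\\
\|u(\cdot+a)-u\|&\le C(1+|a|/h)\,[u]~,\label{eq:shift}\\
[\Phi(u_1,u_2)]&\le C_\Phi([u_1]+[u_2])~.\label{eq:comp}
\end{align}

\begin{lemma}\label{l:kin}
If $\Re q\ge1$, then $T$ is a contraction, and for $u,v\in L_2$
\[ [u]^2\le C(\|u\|^2-\|Tu\|^2)~,\qquad |\langle(1-T)u,v\rangle|\le C[u][v]~.\]
\end{lemma}

\begin{proof}
The sesquilinear form $\mathfrak a$ of $L$ is bounded on $H^1$, and $\Re\mathfrak a(v,v)\ge c\|v\|_{H^1}^2$. Let $u_t=e^{-tL}u$. For $t>0$ and $v\in H^1$,
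\begin{equation}\label{eq:energy}
\frac d{dt}\|u_t-v\|^2=-2\Re\,\mathfrak a(u_t,u_t-v)~.
\end{equation}
With $v=0$ this gives $I:=\int_0^{h^2}\|u_t\|_{H^1}^2dt\le C(\|u\|^2-\|Tu\|^2)$. Choose $t_0\in(0,h^2)$ with $h^2\|u_{t_0}\|_{H^1}^2\le I$, and integrate (\ref{eq:energy}) over $(0,t_0)$ with $v=u_{t_0}$. We get $\|u-u_{t_0}\|^2\le CI$, whence $[u]^2\le CI$.

If $u\in H^1$, take $v=u$. The right-hand side of (\ref{eq:energy}) is then at most $-c\|u_t\|^2_{H^1}+C\|u\|^2_{H^1}$, so
\[ \|Tu-u\|^2+cI\le Ch^2\|u\|_{H^1}^2~.\]
The same holds for $T^*$. Consequently, for $u,v\in H^1$,
\[ |\langle(1-T)u,v\rangle|=\Big|\int_0^{h^2}\mathfrak a(u_t,v)\,dt\Big|\le Ch^2\|u\|_{H^1}\|v\|_{H^1}~.\]
For general $u$ and $v$, split both as in the definition of $[\,\cdot\,]$. The four resulting terms are bounded by the last two estimates and by $\|1-T\|\le2$.
\end{proof}

\subsection{The model operators}\label{sub:model}

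Let $\mathcal N=(1-\Delta+|y|^2)^{1/4}$ act on each component of $\HH$, and set $\|f\|_{(k)}=\|\mathcal N^kf\|$. These norms define the topology of $\Sch$. Let $Q_R$ be the spectral projection of $\mathcal N$ for $[0,R]$, which has finite rank, and let $\QQ_R=JQ_RJ^*$. Note that $0\le\QQ_R\le1$.

\begin{lemma}\label{l:model}
The operator $H$ is maximal accretive, and $\|e^{-tH}f\|<\|f\|$ for $t>0$, $f\ne0$. For every $k$ there exists $k'$ such that
\[ \|e^{-tH}f\|_{(k)}\le C_ke^{C_kt}\|f\|_{(k')}\qquad(t\ge0)~.\]
\end{lemma}

\begin{proof}
Consider one component. On $\Sch$ we have $\Re\langle Hf,f\rangle\ge c\|\nabla f\|^2$. If $g\perp(H+1)\Sch$, then $g$ is a smooth solution of $(\bar H+1)g=0$, where $\bar H$ has the conjugate coefficients. Multiply by $\chi(y/R)^2\bar g$, with $\chi$ a real cutoff equal to one near $0$, integrate, and take the real part. This gives $\|\chi(\cdot/R)g\|^2\le CR^{-2}\|g\|^2$. Hence $g=0$, and $H$ is maximal accretive.

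The norms
\[ N_k(f)^2=\sum_{|\alpha|+m|\beta|\le k}\|y^\alpha\partial^\beta f\|^2\]
also define the topology of $\Sch$. The semigroups $e^{-tP_s}$ and $e^{t\nabla\cdot A(s)\nabla}$ preserve $\Sch$, and $\frac d{dt}N_k^2\le C_kN_k^2$ along each of them. For the first one, use $\Re P_s\ge0$ and note that $y^\alpha[\partial^\beta,P_s]$ is a combination of terms $y^{\alpha'}\partial^{\beta'}$ with $|\alpha'|+m|\beta'|\le|\alpha|+m|\beta|$. For the second one, with $g=\partial^\beta f$,
\[\begin{split}
\Re\langle\nabla\cdot A(s)\nabla g,y^{2\alpha}g\rangle&\le-c\|y^\alpha\nabla g\|^2+C\|y^\alpha\nabla g\|\,\|(\nabla y^\alpha)g\|\\
&\le C'\|(\nabla y^\alpha)g\|^2~.
\end{split}\]
By Trotter's product formula \cite{Tr} and the lower semicontinuity of $N_k$ on $L_2$, we get $N_k(e^{-tH}f)\le e^{C_kt}N_k(f)$.

Finally, the inequality $c\int_0^t\|\nabla e^{-t'H}f\|^2dt'\le\|f\|^2-\|e^{-tH}f\|^2$ extends from $\Sch$ to $\HH$, and its left-hand side is positive for $f\neq0$.
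\end{proof}

\begin{lemma}\label{l:exp}
There are differential operators $H^{(j)}$ with polynomial coefficients, acting componentwise, with $H^{(0)}=H$, such that for every $p\ge1$ and some $k=k(p)$
\[ \Big\|KJf-J\Omega\Big(1-\eps\sum_{j<p}\ell^jH^{(j)}\Big)f\Big\|\le C\eps\ell^p\|f\|_{(k)}~.\]
If $m$ is even, $H^{(j)}$ has parity $(-1)^j$. In the setting of Corollary~\ref{c:DS}, $H^{(1)}=U'''(0)y^3/6$.
\end{lemma}

\begin{proof}
On Schwartz functions, removing the indicator from $J$ costs less than any power of $\ell$. In the variable $y=(x-s)/\ell$, the factors $M$ and $T$ become $M(s+\ell y)$ and $e^{-\eps L_\ell}$, where
\[ L_\ell=-\nabla\cdot A(s+\ell y)\nabla+\ell^2q(s+\ell y)~.\]
Both factors are uniformly bounded on $L_2$. As operators from $\Sch$ to $L_2$, both have expansions in powers of $\ell$ whose terms are differential operators with polynomial coefficients. For $M$, which is smooth and bounded, the Taylor remainder of order $i$ is $O(|\ell y|^i)$ on all of $\R^d$. For $T$, write
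\[ e^{-\eps L_\ell}f=\sum_{j<i}\frac{(-\eps L_\ell)^jf}{j!}+O(\eps^i\|L_\ell^if\|)\]
and expand the coefficients of $L_\ell^j$. Multiplying the three expansions, we get $\omega_s(1-\eps H_s-\cdots)$, and the formula for $H^{(1)}$ can be read off. For even $m$ each expansion is invariant under $(y,\ell)\mapsto(-y,-\ell)$.
\end{proof}

Since $e^{-\eps H}f=f-\eps Hf+O(\eps^2\|H^2f\|)$, the case $p=1$ gives, for some $k$,
\begin{equation}\label{eq:onestep}
\|(KJ-JG)f\|\le C\eps\ell\|f\|_{(k)}~.
\end{equation}
Insert this into $K^nJ-JG^n=\sum_{i<n}K^{n-1-i}(KJ-JG)G^i$, and use Lemma~\ref{l:model} and $\|K\|\le e^{Ch^2}$. We find $k_0$ such that, for every fixed $\tau'$,
\begin{equation}\label{eq:strong}
\|(K^nJ-JG^n)f\|\le C\ell\|f\|_{(k_0)}\qquad(0\le n\eps\le\tau')~.
\end{equation}
The adjoints of $K$ and $G$ are their complex conjugates, while $J$ and $\mathcal N$ are real. Hence (\ref{eq:strong}), like every other estimate of this kind, also holds for $K^*$ and $G^*$.

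\begin{lemma}\label{l:cut}
Let $1\le R\le\ell^{-1/m}$, $\|u\|\le1$ and $[Mu]\le C\sqrt\eps$. Then
\[ \|(1-\QQ_R)u\|\le\|\mathbf 1_{\dist(x,S_*)\ge R\ell}\;u\|+C'/R~.\]
\end{lemma}

\begin{proof}
Choose $v$ with $\|Mu-v\|+h\|v\|_{H^1}\le2C\sqrt\eps$; then $\|v\|+\ell\|\nabla v\|=O(1)$. Let $0\le\theta\le1$ be equal to one where $\dist(x,S_*)\le R\ell$ and to zero where $\dist(x,S_*)\ge2R\ell$, with $|\nabla\theta|\le1/(R\ell)$. Since $R\ell\le\sqrt\ell$, we can write $\theta M^{-1}v=Jf$ with $f=J^*Jf$, and
\[ \|f\|_{(2)}^2=\|f\|^2+\|\nabla f\|^2+\|yf\|^2=O(R^2)~.\]
Thus $\|(1-\QQ_R)Jf\|\le\|(1-Q_R)f\|=O(1/R)$. It remains to note that $\|\theta u-Jf\|=O(\sqrt\eps)=O(1/R)$.
\end{proof}

\subsection{The harmonic case}\label{sub:harm}

For $m=2$ the spectrum of $H_s$ is known explicitly (cf.\ \cite{HP1}); we recall the computation. Write $A=A(s)$ and $Z=U''(s)/2$. For $t>0$ the symmetric matrix $t^2A^{-1}+Z$ has positive definite real part, and $Z$ is invertible. So $AZ$ has no eigenvalues in $(-\infty,0]$, and it has a principal square root, with eigenvalues $\nu_1,\dots,\nu_d$ in the right half-plane. The matrix $\Gamma=A^{-1}\sqrt{AZ}$ satisfies
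\[ \Gamma A\Gamma=Z~,\qquad \Gamma^{-1}=\frac2\pi\int_0^\infty(t^2A^{-1}+Z)^{-1}dt~,\]
so it is symmetric and $\Re\Gamma>0$. With $g=e^{-y\cdot\Gamma y/2}$,
\[ g^{-1}H_sg=-\nabla\cdot A\nabla+2(\sqrt{AZ}\,y)\cdot\nabla+\operatorname{tr}\sqrt{AZ}~.\]
This operator is triangular on polynomials, and the polynomials times $g$ are dense in $L_2$. Therefore the eigenvalues of $H_s$ are, with algebraic multiplicity,
\begin{equation}\label{eq:harm}
\sum_{i=1}^d(2k_i+1)\nu_i~,\qquad k_i=0,1,2,\dots
\end{equation}
For $d=1$ the first two eigenfunctions are $g$ and $yg$.

\begin{proof}[Proof of Corollary~\ref{c:DS}]
Here $\eps=\ell^2=h$, and the eigenvalues of $H$ are $(2j+1)\nu$. Let $\sigma=\Re\nu$. The expansion of $\lambda_j$ follows from Corollary~\ref{c:spec}. With $\Lambda=4\sigma$ it also gives
\begin{equation}\label{eq:two}
K^n=\lambda_0^n\Pi_0+\lambda_1^n\Pi_1+K^n(1-\Pi)~,\qquad\|K^n(1-\Pi)\|\le C|\lambda_1|^n~,
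\end{equation}
where the eigenprojections $\Pi_0$, $\Pi_1$ are uniformly bounded. Since $\ker\Pi_0=\bar u_0^\perp$ contains the eigenfunction for $\lambda_1$, item~1 follows.

Under (\ref{eq:DS2}) the operator $\zeta^2H$ is self-adjoint, and $2\nu=\zeta^{-2}\sqrt{|U''(0)|/2}$. The eigenfunctions $\psi_j$ are real orthonormal Hermite functions. Set $\Psi_j=\ell^{-1/2}\psi_j(\cdot/\ell)$, so that $\Psi_0=g_\alpha$. We have $\mu=1-\nu h+O(h^2)$, and by Lemma~\ref{l:exp}
\begin{equation}\label{eq:Psi}
K\Psi_j=(1-(2j+1)\nu h)\Psi_j-h^{3/2}\,\frac{U'''(0)}6\,J(y^3\psi_j)+O(h^2)~.
\end{equation}
As $y^3\psi_j\perp\psi_j$, this proves the formul{\ae} for $\hat K_{00}$ and $\hat K_{10}$, and by symmetry the one for $\hat K_{01}$. It also gives
\[ \|\hat K_{11}\|\ge|\langle\hat K\Psi_1,\Psi_1\rangle|=1-2\sigma h+O(h^2)~.\]

For the upper bound, let $Y=(1-K^*K)/h\ge0$. By (\ref{eq:Psi}) and its conjugate,
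\begin{equation}\label{eq:Y}
Y\Psi_j=(4j+2)\sigma\Psi_j+O(\sqrt h)~,\qquad\langle Y\Psi_j,\Psi_j\rangle=(4j+2)\sigma+O(h)~.
\end{equation}
We claim that $\langle Yu,u\rangle\ge8\sigma$ for all unit vectors $u\perp\Psi_0,\Psi_1$. Suppose that this fails along a sequence $h\to0$. As $M$ and $T$ are contractions, (\ref{eq:DS1}) and Lemma~\ref{l:kin} (applied to $L+1$) yield
\[ \int\min(1,x^2)|u|^2dx+[Mu]^2\le Ch~.\]
By Lemma~\ref{l:cut}, $\|(1-\QQ_R)u\|\le C/R$ for every fixed $R$. Hence a subsequence of $\ell^{1/2}u(\ell\,\cdot)$ converges in $L_2$ to a unit vector $\sum_{j\ge2}c_j\psi_j$. Expand the inequality $\langle Y(u-u_k),u-u_k\rangle\ge0$ with $u_k=\sum_{j=2}^kc_j\Psi_j$, and pass to the limit using (\ref{eq:Y}). We obtain $8\sigma\ge10\sigma\sum_{j=2}^k|c_j|^2$, which is false for large $k$.

Now let $u=\beta\Psi_1+u'$ be a unit vector, with $u'\perp\Psi_0,\Psi_1$. Then
\[ \langle Yu,u\rangle\ge(6\sigma-Ch)|\beta|^2-C\sqrt h\,\|u'\|+8\sigma\|u'\|^2\ge6\sigma-C'h~.\]
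Therefore $\|\hat Ku\|\le1-2\sigma h+O(h^2)$, as required.
\end{proof}

\begin{rmk}\label{r:sharp}
The rate in (\ref{eq:main}) is attained in the setting of item~1 of Corollary~\ref{c:DS} whenever $U'''(0)\ne0$. Indeed, $u_0=J(\psi+\ell\psi^{(1)})+O(\ell^2)$, where $\psi$ is even, and $\psi^{(1)}$ is odd and non-zero by (\ref{eq:rec}). If $n/W\to t>0$, the odd part of $(K^n-JG^nJ^*)u_0$ has norm
\[ W^{-1/2}\big(\|(e^{-t\nu}-e^{-tH})\psi^{(1)}\|+o(1)\big)~.\]
The coefficient is positive, since $e^{-t\nu}$ is not an eigenvalue of $e^{-tH}$ on odd functions.
\end{rmk}

\section{Proof of the Main Theorem}\label{s:proof}

Adding a constant to $q$ multiplies $K^n$ by $1+O(\ell^2)$ as long as $n\eps$ stays bounded. In the next three lemmata, and in the first two steps of the proof, we may therefore assume that $\Re q\ge1$. Then $K$ is a contraction.

\begin{lemma}\label{l:loc}
For $|z|=1$, $1\le R\le\ell^{-1/m}$ and $u\in L_2$,
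\[ \|(1-\QQ_R)u\|\le CR^{-1/4}\big(\|u\|+\eps^{-1}\|(z-K)u\|\big)~.\]
\end{lemma}

\begin{lemma}\label{l:time}
Let $\tau>0$ and $1\le R\le\ell^{-1/m}$. For every $f\in L_2$ there is an integer $0\le k\le\tau/\eps$ such that
\[ \|(1-\QQ_R)K^kf\|\le C_\tau R^{-1/4}\|f\|~.\]
\end{lemma}

\begin{lemma}\label{l:smooth}
For all $\tau>0$ and $k\ge0$, and all $t\ge\tau$, we have $\|e^{-tH}f\|_{(k)}\le C_{\tau,k}\|f\|$.
\end{lemma}

For $m=2$ the smoothing property in the last lemma is contained in \cite{HP1}.

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{l:smooth}, $e^{-tH}$ maps $\HH$ continuously into $\Sch$. It is thus compact and attains its norm, which is less than one by Lemma~\ref{l:model}.

Combine Lemma~\ref{l:smooth} with (\ref{eq:strong}) and with the adjoint estimates. For $n\eps\le\tau'$ and $k\eps\ge\tau$ we obtain
\begin{equation}\label{eq:three}
\begin{gathered}
(K^nJ-JG^n)G^k=O(\ell)~,\qquad G^k(J^*K^n-G^nJ^*)=O(\ell)~,\\
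G^k(1-J^*J)=O(\ell)~,\qquad G^k(1-Q_R)=O(1/R)~,
\end{gathered}
\end{equation}
with constants depending on the arbitrary positive numbers $\tau,\tau'$. Denote $\tK_n=JG^nJ^*$ and $D_n=K^n-\tK_n$.

\vspace{2mm}\noindent{\bf A first rate.}
Let $\tau\le n\eps\le\tau'$, $\|f\|=1$ and $R=\ell^{-1/(k_0+m)}$. Take $k\le n/2$ from Lemma~\ref{l:time}, applied with $\tau/2$. By that lemma, then (\ref{eq:strong}), and then (\ref{eq:three}) twice,
\begin{align*}
K^nf&=K^{n-k}JQ_RJ^*K^kf+O(R^{-1/4})\\
&=JG^{n-k}Q_RJ^*K^kf+O(R^{-1/4}+\ell R^{k_0})\\
&=JG^{n-k}J^*K^kf+O(R^{-1/4})\\
&=\tK_nf+O(R^{-1/4})~.
\end{align*}
Thus, with $\kappa=1/(4k_0+4m)$,
\begin{equation}\label{eq:kappa}
\|D_n\|\le C_{\tau,\tau'}\,\ell^\kappa\quad\text{for }\tau\le n\eps\le\tau'~,\quad\text{for all }0<\tau<\tau'~.
\end{equation}

\vspace{2mm}\noindent{\bf Squaring the error.}
Write $n=i+j$ with $i=\lfloor n/2\rfloor$. Then
\[ K^n=D_iD_j+K^i\tK_j+\tK_iK^j-\tK_i\tK_j~.\]
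By (\ref{eq:three}), each of the last three products equals $\tK_n+O(\ell)$. Hence
\[ \|D_n\|\le\|D_i\|\,\|D_j\|+C\ell~.\]
So if (\ref{eq:kappa}) holds with an exponent $\kappa$, it also holds with $\min(2\kappa,1)$. After finitely many steps we reach $\kappa=1$.

\vspace{2mm}\noindent{\bf Large powers.}
We return to the original $q$, for which (\ref{eq:three}) and (\ref{eq:kappa}) with $\kappa=1$ remain valid. Let $N=\lceil\tau/\eps\rceil$. Then $\|K^N\|\le\|e^{-\tau H}\|+C\ell\le\vartheta$ for some fixed $\vartheta<1$. For $n\ge2N$,
\[ D_n=K^ND_{n-N}+(K^NJ-JG^N)G^{n-N}J^*~,\]
so that $\|D_n\|\le\vartheta\|D_{n-N}\|+C\ell$. Since $D_n=O(\ell)$ for $N\le n<2N$, induction gives (\ref{eq:main}).
\end{proof}

It remains to prove the lemmata. For differential operators with imaginary potential, estimates in the spirit of Lemma~\ref{l:loc} are obtained by testing the equation against the solution times a regularised sign function; see Wei \cite{Wei} and Coti Zelati and Gallay \cite{CG}. We use a non-linear test function which involves both the solution and a translate of it. This eliminates $z$, and no analysis of level sets is needed.

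\begin{proof}[Proof of Lemma~\ref{l:loc}]
By homogeneity we may assume that $\|u\|\le1$ and $\|(z-K)u\|\le\eps$. Then $\|u\|^2-\|Ku\|^2\le2\eps$. Let $v=Mu$. From $\|u\|\ge\|v\|\ge\|Tv\|\ge\|Ku\|$ and Lemma~\ref{l:kin},
\begin{equation}\label{eq:apriori}
\int(1-e^{-\Re U})|u|^2\le2\eps~,\qquad [v]\le C\sqrt\eps~.
\end{equation}
Set $\eta=R^{-1/4}$ and $\delta=\eta\ell$, and note that $\sqrt\eps\le\eta$. By Lemma~\ref{l:cut}, it suffices to show that
\begin{equation}\label{eq:goal}
\int_{\dist(x,S_*)\ge R\ell}|u|^2\le C\eta^2~.
\end{equation}

Let $w=z-e^{-U}$. Then $wv=M(z-K)u-M^2(1-T)v$. By Lemma~\ref{l:kin} and (\ref{eq:mult}), every $\varphi$ supported in a fixed bounded set satisfies
\begin{equation}\label{eq:test}
\Big|\int wv\varphi\Big|\le C\big(\eps\|\varphi\|+\sqrt\eps\,[\varphi]\big)~.
\end{equation}

\vspace{2mm}\noindent{\bf The differences of $w$.}
The set $\{\Re U=0\}$ is compact, and the saddles are isolated critical points. So this set has bounded neighbourhoods $\OO\Subset\OO'$ such that the only critical points of $U$ in $\overline{\OO'}$ are the saddles. Outside $\OO$ we have $\Re U\ge c$, so by (\ref{eq:apriori}) this region contributes $O(\eps)$ to (\ref{eq:goal}). Inside $\OO$ we have $|u|\le C|v|$.

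For $x\in\OO'$, let $s$ be a nearest saddle and $\rho=\rho(x)=|x-s|$. By A2),
\[ |\nabla w|\ge c\rho^{m_s-1}~,\qquad|\nabla^2w|\le C\rho^{m_s-2}~.\]
Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors, $b_j(x)=w(x)-w(x+\delta\mathbf e_j)$ and $b=(b_1,\dots,b_d)$. By Taylor's formula there is a constant $C_0$ such that
\begin{equation}\label{eq:b}
|b|\ge c\delta\rho^{m_s-1}~,\qquad|\nabla b|\le C\delta\rho^{m_s-2}\qquad\text{on }\OO'\cap\{\rho\ge C_0\delta\}~.
\end{equation}
Choose a cutoff $0\le\theta\le1$, supported in this set and equal to one on $\OO\cap\{\rho\ge2C_0\delta\}$, with $|\nabla\theta|\le C/\delta$. The functions $\chi_j=\theta\,\bar b_j/|b|$ then satisfy $|\chi_j|\le1$ and $|\nabla\chi_j|\le C/\delta$.

\vspace{2mm}\noindent{\bf The test functions.}
Define $\Phi(\xi,\xi')=\min(|\xi|,|\xi'|)^2/\xi$, with $\Phi(0,\xi')=0$. This function equals $\bar\xi$ for $|\xi|\le|\xi'|$ and $|\xi'|^2/\xi$ otherwise. Hence it is Lipschitz on $\C^2$, and $|\Phi|\le|\xi|$. Let $v_j=v(\cdot+\delta\mathbf e_j)$, $w_j=w(\cdot+\delta\mathbf e_j)$, and
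\[ \mu_j=\min(|v|,|v_j|)^2=v\,\Phi(v,v_j)=v_j\,\Phi(v_j,v)~.\]
Since $\chi_j(w-w_j)=\theta|b_j|^2/|b|$, we have
\[ \int\theta\,\frac{|b_j|^2}{|b|}\,\mu_j=\int wv\;\chi_j\Phi(v,v_j)-\int w_jv_j\;\chi_j\Phi(v_j,v)~.\]
After a translation in the second integral, both terms on the right are of the form (\ref{eq:test}). In each of them $\|\varphi\|\le1$, and by (\ref{eq:mult}), (\ref{eq:comp}) and (\ref{eq:apriori}),
\[ [\varphi]\le C(\sqrt\eps+h/\delta)\le C'\sqrt\eps/\eta~.\]
Summing over $j$, we arrive at
\begin{equation}\label{eq:key}
\int\theta\,|b|\,\min_j\mu_j\le C\eps/\eta~.
\end{equation}

\vspace{2mm}\noindent{\bf Proof of (\ref{eq:goal}).}
Let
\[ X=\{x\in\OO:\ \rho(x)\ge2C_0\delta~,\ \dist(x,S_*)\ge R\ell\}~.\]
On $X$ we have $\theta=1$ and $|b|\ge c\eta R\eps$. Indeed, if the nearest saddle lies in $S_*$, then (\ref{eq:b}) gives $|b|\ge c\delta(R\ell)^{m-1}\ge c\eta R\eps$. Otherwise $m_s\le m-1$, and since $1/\ell\ge R^m$,
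\[ |b|\ge c\delta^{m-1}=c\eta\eps\cdot\eta^{m-2}/\ell\ge c\eta R\eps~.\]
Next, $|v|\le(\min_j\mu_j)^{1/2}+\sum_j|v-v_j|$, and $\|v-v_j\|\le C\eta$ by (\ref{eq:shift}). Therefore (\ref{eq:key}) implies
\[ \int_X|v|^2\le\frac C{\eta^2R}+C\eta^2=2C\eta^2~.\]
What is left of the domain of integration in (\ref{eq:goal}) lies in the balls of radius $2C_0\delta$ about the saddles. We may assume that $R\ge2C_0$, since (\ref{eq:goal}) is trivial for bounded $R$. Then only the saddles $s\notin S_*$ matter. The translate of such a ball by $5C_0\delta\mathbf e_1$ lies in $X$, so by (\ref{eq:shift}) the integral of $|v|^2$ over the ball is also $O(\eta^2)$.
\end{proof}

The passage from a stationary estimate to a time-dependent one by a Fourier transform is familiar in control theory; see Burq and Zworski \cite{BZ}.

\begin{proof}[Proof of Lemma~\ref{l:time}]
Let $N=\lfloor\tau/(2\eps)\rfloor$ and $a_k=\max(0,1-|k-N|/N)$. The vector $u(z)=\sum_{k\ge0}a_kz^{-k}K^kf$ satisfies
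\[ (z-K)u(z)=\sum_{k\ge0}(a_{k+1}-a_k)z^{-k}K^{k+1}f~.\]
Apply Lemma~\ref{l:loc} to $u(z)$, square, and integrate over $|z|=1$. By Parseval's identity and $\|K\|\le1$,
\[ \sum_{k=0}^{2N}a_k^2\,\|(1-\QQ_R)K^kf\|^2\le CR^{-1/2}\Big(N+\frac1{N\eps^2}\Big)\|f\|^2\le C_\tau NR^{-1/2}\|f\|^2~.\]
Since $\sum a_k^2\ge N/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:smooth}]
We first show that for all $\tau>0$, $R\ge1$ and $f\in\HH$ there exists $t\in[0,\tau]$ such that
\begin{equation}\label{eq:modeltime}
\|(1-Q_R)e^{-tH}f\|\le C_\tau R^{-1/4}\|f\|~.
\end{equation}
Let $k=k(W)$ be given by Lemma~\ref{l:time} for the vector $Jf$. By (\ref{eq:strong}) and the density of $\Sch$, $K^kJf-JG^kf\to0$ as $W\to\infty$. Along a subsequence, $k\eps\to t$ and $\Omega^k$ converges to a unitary operator commuting with $Q_R$. Since $J^*J\to1$ strongly, we obtain (\ref{eq:modeltime}) in the limit.

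It is enough to prove the lemma for $t=\tau$ and $\|f\|=1$. Fix an integer $j$, and apply (\ref{eq:modeltime}) $j$ times, with $\tau/j$ in place of $\tau$. This yields times $t_i\le\tau/j$ and vectors
\[ f_0=f~,\qquad f_i=(1-Q_R)e^{-t_iH}f_{i-1}~,\]
such that $\|f_i\|\le1$ and $\|f_j\|\le C_jR^{-j/4}$. Set
\[ g_R=\sum_{i=1}^je^{-(\tau-t_1-\dots-t_i)H}\,Q_R\,e^{-t_iH}f_{i-1}~.\]
Then $e^{-\tau H}f-g_R=e^{-(\tau-t_1-\dots-t_j)H}f_j$. Together with Lemma~\ref{l:model}, this gives
\[ \|e^{-\tau H}f-g_R\|\le C_jR^{-j/4}~,\qquad\|g_R\|_{(2k)}\le C_jR^{k'}~,\]
where $k'$ depends on $k$ but not on $j$. Since $\|g\|_{(k)}^2\le\|g\|\,\|g\|_{(2k)}$,
\[ \|g_{2R}-g_R\|_{(k)}^2\le C_j'R^{k'-j/4}~.\]
Choose $j>4k'$ and sum the norms over $R=1,2,4,\dots$
\end{proof}

\section{Application to chains with complex action}\label{s:applic}

We call a contour $\gamma:\R\to\C$ {\em admissible} if $\gamma'$ is smooth and bounded together with all its derivatives, $\Re\gamma'>0$, and $\Re(\gamma'^2)\ge c>0$. For an observable $F=F(\phi_0,\dots,\phi_n)$, define
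\begin{equation}\label{eq:mean}
\langle F\rangle=\lim_{N_1,N_2\to\infty}\frac{\int Fe^{-\mathcal A(\phi)}\prod_{j=-N_1}^{N_2}d\phi_j}{\int e^{-\mathcal A(\phi)}\prod_{j=-N_1}^{N_2}d\phi_j}~.
\end{equation}
Here $\mathcal A$ is the action (\ref{eq:action}) on $\{-N_1,\dots,N_2\}$ with free boundary conditions, and each $\phi_j$ runs along $\gamma$. Let $z_0=\gamma(0)$ and $U=V\circ\gamma$. We assume:
\begin{enumerate}[{V}1)]
\item $V$ is analytic near the contour, $V(z_0)=V'(z_0)=0$, and $V''(z_0)\ne0$;
\item $\Re U\ge0$, the only saddle of $U$ is $0$, and $\Re U(x)\ge c\log|x|$ for large $|x|$.
\end{enumerate}
Let $\varkappa=\sqrt{V''(z_0)/2}$, with $\Re\varkappa>0$; this choice is possible by Section~\ref{sub:harm}.

\begin{thm}\label{t:corr}
Let $\gamma$ be admissible, and assume V1)--V2). Let $F_1,F_2$ be analytic near the contour and polynomially bounded on it. Then for large $W$ the means below exist, and, uniformly in $n\ge0$,
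\begin{multline}\label{eq:corr}
\langle F_1(\phi_0)F_2(\phi_n)\rangle-\langle F_1(\phi_0)\rangle\langle F_2(\phi_n)\rangle\\
=\Big(\frac{F_1'(z_0)F_2'(z_0)}{4\varkappa W}+O(W^{-2})\Big)\,e^{-n\,\mathfrak m(W)}~.
\end{multline}
The rate $\mathfrak m(W)=\varkappa/W+O(W^{-2})$ does not depend on the observables, and has a complete expansion in powers of $W^{-1}$.
\end{thm}

\begin{proof}
The values of $\gamma'$, and hence their averages, lie in a convex set of the form $\{|\arg z|\le\theta,\ \Re z\ge c\}$ with $\theta<\pi/4$. Therefore $\Re(\gamma(x)-\gamma(y))^2\ge c(x-y)^2$. Consider the operator
\[ L=-\tfrac14\,\gamma'^{-1/2}\,\partial_x\,\gamma'^{-1}\,\partial_x\,\gamma'^{-1/2}~,\]
which has the form (\ref{eq:K}) with $A=1/(4\gamma'^2)$. The kernel of $e^{-tL}$ is
\[ (\pi t)^{-1/2}\sqrt{\gamma'(x)}\;e^{-(\gamma(x)-\gamma(y))^2/t}\sqrt{\gamma'(y)}~.\]
Indeed, applied to $f\in C_c^\infty$ this kernel gives a rapidly decaying solution of $\partial_tu=-Lu$. The solution tends to $f$ in $L_2$ as $t\to0$, because $\int_\gamma e^{-(z-z')^2/t}dz'=\sqrt{\pi t}$ by Cauchy's theorem.

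Thus, with $B=\sqrt{\gamma'}e^{-U/2}$, the operator (\ref{eq:K}) has the kernel
\[ K(x,y)=\frac W{\sqrt\pi}\,B(x)\,e^{-W^2(\gamma(x)-\gamma(y))^2}B(y)~.\]
Write $(f,g)=\int fg$, and identify $F_i$ with $F_i\circ\gamma$. The ratio in (\ref{eq:mean}) for $F_1(\phi_0)F_2(\phi_n)$ equals
\begin{equation}\label{eq:ratio}
\frac{(F_1K^{N_1}B,\;K^nF_2K^{N_2-n}B)}{(K^{N_1}B,\;K^{N_2}B)}~.
\end{equation}

Here $m=2$ and $\ell=W^{-1/2}$. By (\ref{eq:harm}) the eigenvalues of $H$ are $(j+\frac12)\varkappa$, and the first two eigenfunctions are
\[ \psi_0=e^{-\varkappa\gamma'(0)^2y^2}~,\qquad\psi_1=y\psi_0~.\]
Let $\lambda_j,u_j$ ($j=0,1$) be the eigenvalues and eigenfunctions of $K$ given by item~3 of Corollary~\ref{c:spec} with $k=6$. By parity, $(u_j,u_j)=(\psi_j,\psi_j)+O(\ell^2)\ne0$. Since $K$ is symmetric for $(\cdot,\cdot)$, the decomposition (\ref{eq:two}) holds with $\Pi_jf=u_j(u_j,f)/(u_j,u_j)$. We set $\mathfrak m(W)=\log(\lambda_0/\lambda_1)$, which has the stated expansion.

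\vspace{2mm}\noindent{\bf The infinite-volume limit.}
Let $\langle x\rangle=\sqrt{1+x^2}$. By V2), for some $c>0$,
\[ |K(x,y)|\le CW\langle x\rangle^{-c}e^{-cW^2(x-y)^2}~.\]
So $|K|$ maps $\langle x\rangle^pL_2$ to $\langle x\rangle^{p-c}L_2$ for each real $p$, uniformly in $W$. In particular, the integrals in (\ref{eq:mean}) converge absolutely for large $N_1,N_2$, and $K^iB\in L_2$ for large $i$. By (\ref{eq:two}),
\[ \lambda_0^{-N}K^NB\longrightarrow u_0\,(u_0,B)/(u_0,u_0)\]
in $L_2$, and hence, after applying a fixed power of $K$, in every weighted space.

From $u_0=\lambda_0^{-i}K^iu_0$ we get $\|\langle x\rangle^pu_0\|\le C_p$. Since $\|\langle x\rangle^pf\|^2\le\|f\|\,\|\langle x\rangle^{2p}f\|$, the remainder in the expansion of $u_0$ is $O(\ell^3)$ in every weighted space. It follows that
\[ (u_0,B)=\ell^{1/2}\Big(B(0)\int\psi_0\,dy+o(1)\Big)\ne0~.\]
Thus (\ref{eq:ratio}) converges, and the left-hand side of (\ref{eq:corr}) equals
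\begin{equation}\label{eq:cov}
\frac{(F_1u_0,\;\lambda_0^{-n}K^n(1-\Pi_0)F_2u_0)}{(u_0,u_0)}~.
\end{equation}

\vspace{2mm}\noindent{\bf Asymptotics.}
We may assume that $F_i(z_0)=0$. Let $\beta_i=F_i'(z_0)\gamma'(0)$. Taylor's formula and the weighted expansion of $u_0$ give
\[ F_iu_0=J(\ell\beta_i\psi_1+\ell^2\varphi_i)+O(\ell^3)\]
with even $\varphi_i\in\Sch$. Also, $u_1=J(\psi_1+\ell\psi_1^{(1)})+O(\ell^2)$ with even $\psi_1^{(1)}$. Hence, with $\Pi=\Pi_0+\Pi_1$,
\[ (u_1,F_iu_0)=\ell\beta_i(\psi_1,\psi_1)+O(\ell^3)~,\qquad(1-\Pi)F_iu_0=O(\ell^2)~.\]
Split $1-\Pi_0=\Pi_1+(1-\Pi)$ in (\ref{eq:cov}). The projection $1-\Pi$ is symmetric and commutes with $K$, so it can be applied to both vectors; it contributes $O(\ell^4|\lambda_1/\lambda_0|^n)$. The projection $\Pi_1$ contributes
\[ \Big(\ell^2\beta_1\beta_2\frac{(\psi_1,\psi_1)}{(\psi_0,\psi_0)}+O(\ell^4)\Big)\Big(\frac{\lambda_1}{\lambda_0}\Big)^n~.\]
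Since $(\psi_1,\psi_1)/(\psi_0,\psi_0)=1/(4\varkappa\gamma'(0)^2)$, the theorem is proved.
\end{proof}

We finish with the model of \cite{DS}, in which the spins are real. Let
\begin{equation}\label{eq:range}
\begin{gathered}
V(x)=a\log(1+bx^2)~,\\
\Re a>0~,\qquad b\in\C\setminus(-\infty,0]~,\qquad|\arg a+\arg b|<\pi~.
\end{gathered}
\end{equation}
Set $\zeta=e^{-i(\arg a+\arg b)/4}$, and let $\Sigma$ be the closed double sector swept out when $\R$ is rotated to $\zeta\R$.

\begin{cor}\label{c:toy}
Assume (\ref{eq:range}), and let $F_1,F_2$ be analytic near $\Sigma$ and polynomially bounded on it. Then the means (\ref{eq:mean}), taken over real spins, satisfy (\ref{eq:corr}) with $z_0=0$ and $\varkappa=\sqrt{ab}$.
\end{cor}

\begin{proof}
Let $\vartheta=(\arg b-\arg a)/2$. For $z\in\Sigma\setminus\{0\}$, the argument of $bz^2$ lies between $\arg b$ and $\vartheta$, hence in a compact subset of $(-\pi,\pi)$. So $V$ is analytic near $\Sigma$, and $|e^{-V(z)}|\le C(1+|z|)^{-2\Re a}$ on $\Sigma$.

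Let $f$ be one of the integrands in (\ref{eq:mean}), and let $N$ be the number of spins. For large $N$, the function $\xi\mapsto\xi^N\int_{\R^N}f(\xi x)dx$ is continuous on the closed sector between the rays through $1$ and $\zeta$, with $0$ removed, and analytic inside. It is constant along rays, hence constant. We may therefore integrate along $\gamma(x)=\zeta x$, which is admissible because $|\arg\zeta|<\pi/4$.

On this contour
\[ U(x)=\int_0^{|b|x^2}\frac{a\,dt}{t+e^{-i\vartheta}}~.\]
The argument of the integrand lies between $\arg a$ and $\arg a+\vartheta=(\arg a+\arg b)/2$, both of which are in $(-\pi/2,\pi/2)$. Thus $\Re U(x)>0$ for $x\ne0$, and $\Re U(x)\sim2\Re a\,\log|x|$ at infinity. Theorem~\ref{t:corr} applies.
\end{proof}

\begin{rmk}
For $a>0$ the last condition in (\ref{eq:range}) is automatic, so the corollary covers every non-zero $b$ for which $V$ is defined on the real line. In this case $\Re\sqrt{ab}=\sqrt{|V''(0)|/2}\;\Re\zeta^2$. Hence the decay rate in the upper bound of \cite[Theorem~1]{DS} is, to leading order, the true one whenever $F_1'(0)F_2'(0)\ne0$. For complex $a$, the rate $\Re\sqrt{ab}$ tends to zero as $|\arg a+\arg b|\to\pi$ with $|ab|$ fixed; we make no claim at or beyond this threshold.
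\end{rmk}

\end{document}
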